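# Weighted composition operators between Fock spaces: a short proof by positivity on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tien and Khoi characterized the bounded and the compact weighted composition operators $F^p(\mathbb C^n)\to F^q(\mathbb C^n)$ for $0<p,q<\infty$, and estimated their norms and essential norms. We give a short, self-contained proof of all these results, with slightly better bounds. The hardest implication, necessity when $q<p$, previously rested on the Fock–Carleson measure theorem. We obtain it from an explicit test function, using the fact that the reproducing kernel is positive on the lattice $\sqrt{2\pi}\,(\mathbb Z+i\mathbb Z)^n$.

## 1. The theorem

For an entire function $f$ on $\mathbb C^n$, write
$$[f](z)=|f(z)|e^{-|z|^2/2}.$$
For $0<p<\infty$, a point $a\in\mathbb C^n$ and a complex subspace $V$, put
$$\|f\|_{p,\,a+V}^p=\Big(\frac p{2\pi}\Big)^{\dim V}\int_V [f](a+v)^p\,dv .$$
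Dimensions are complex. Integrals are taken against Lebesgue measure, which on $\{0\}$ means the unit mass.

The Fock space $F^p$ consists of the entire $f$ with $\|f\|_p:=\|f\|_{p,\mathbb C^n}<\infty$. These quasi-norms, raised to the power $\min(1,p)$, satisfy the triangle inequality. The essential norm of a bounded operator $T$ is $\|T\|_e=\inf\{\|T-K\|:K\text{ compact}\}$.

Let $\psi:\mathbb C^n\to\mathbb C$ and $\varphi:\mathbb C^n\to\mathbb C^n$ be entire, with $\psi\not\equiv0$, and let
$$Wf=\psi\cdot(f\circ\varphi).$$
When $\varphi(z)=Az+b$, put $N=\ker A$, $E=N^\perp$ and $s=\operatorname{rank}A$. Let $D$ be the product of the nonzero singular values of $A$, so that the bijection $A:E\to AE$ multiplies volume by $D^2$. Define
$$\ell(x)=e^{|\varphi(x)|^2/2}\,\|\psi\|_{q,\,x+N},\qquad x\in E.$$

**Theorem.** *Let $0<p,q<\infty$, and consider $W$ as an operator from $F^p$ to $F^q$.*

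**(a)** *If $W$ is bounded, then $\psi\in F^q$ and $\varphi(z)=Az+b$ with $\|A\|\le1$.*

*In the remaining statements, assume these necessary conditions.*

**(b)** *If $A=0$, then $W$ is compact and $\|W\|=e^{|b|^2/2}\|\psi\|_q$.*

**(c)** *Let $A\neq0$ and $p\le q$. Then $W$ is bounded if and only if $\ell$ is bounded, and compact if and only if $\ell(x)\to0$ as $|x|\to\infty$. If $W$ is bounded, then with $M=(q/p)^{s/q}D^{-2/q}$,*
$$\sup_E\ell\le\|W\|\le M\sup_E\ell,$$
$$\limsup_{|x|\to\infty}\ell(x)\le\|W\|_e\le 2^{\max(1,1/p)}M\limsup_{|x|\to\infty}\ell(x).$$

**(d)** *Let $A\ne0$, $q<p$ and $r=pq/(p-q)$. Then boundedness of $W$, compactness of $W$, and the condition $\ell\in L^r(E)$ are equivalent. When they hold,*
$$c\,D^{2/r}\|\ell\|_{L^r(E)}\le\|W\|\le M\|\ell\|_{L^r(E)},$$
*where $M=(q/2\pi)^{s/q}(2\pi/p)^{s/p}D^{-2/p}$ and $c>0$ depends only on $n,p,q$.*

## 2. Earlier work and what is new

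Carswell, MacCluer and Schuster [1] treated composition operators on $F^2(\mathbb C^n)$. Ueki [9] gave criteria for weighted composition operators on $F^2$ in terms of an integral transform. Le [4] found pointwise criteria on $F^2(\mathbb C)$. Tien and Khoi treated all $0<p,q<\infty$, first for $n=1$ [7] and then for every $n$ [8].

The theorem above contains Theorems 3.8, 3.9, 3.12 and 4.1 of [8]. Those are stated using a singular value decomposition $A=V\widetilde AU$ and the normalized pair $\widetilde\psi(z)=\psi(U^*z)$, $\widetilde\varphi(z)=\widetilde Az+V^*b$. The map $\zeta\mapsto U^*(\zeta,0)$ is an isometry of $\mathbb C^s$ onto $E$, and in the notation of [8],
$$\ell_\zeta(\widetilde\psi,\widetilde\varphi)=\ell\big(U^*(\zeta,0)\big),\qquad |\det\widetilde A_{[s]}|=D .$$

The main difficulty is the necessity of $\ell\in L^r$ in (d). In [8] it is obtained by forming a pull-back measure, applying the Fock–Carleson theorem of Hu and Lv [3, Theorem 3.3], and estimating a Berezin transform. The standard proof of such Carleson theorems is Luecking's method [5]: test on lattice sums of kernels with random signs, and use Khinchine's inequality to overcome cancellation. The recent one-variable work of Cho, Choe, Koo and Tien [2] on finite sums of these operators also uses a Khinchine-type randomization when $q<p$. I know of no earlier proof of (d) that avoids this route.

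**The new step is to choose the lattice so that no cancellation occurs** (Lemma 2 and Step 3). This removes the Carleson theorem, the Berezin transform and the randomization, and no other theorem is cited in their place. The rest of the proof is also shortened:

- Working on the fibres $x+N$ removes the normalizations, along with the proof that the results do not depend on them.
- One application of Hölder's inequality gives the upper bounds in both ranges of exponents.
- The essential norm is estimated without weak convergence or Taylor coefficient bounds.

Three small improvements on [8] follow at no cost. The essential norm estimate holds for all $0<p\le q$, rather than for $1<p\le q$. The factor $(q/p)^{n/q}$ becomes $(q/p)^{s/q}$. The lower bound in (d) no longer carries the factor $\exp(-\operatorname{dist}(b,AE)^2/2)$.

Several ingredients are borrowed. The function $\ell$, the use of Hölder's inequality and the approximation by dilations are in [8]. The averaging in Step 1 is Le's argument [4, Proposition 2.1], applied to a vector-valued map. Lemma 1 is a form of the standard submean inequality, and the norm bound in Lemma 2 is the easy half of the atomic decomposition; see [10, Chapter 2]. That the phase of the kernel becomes trivial on suitable lattices is classical in the theory of coherent states; compare [6]. We prove everything that we use about Fock spaces.

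## 3. Two lemmas

Constants $C,C'$ depend only on $n,p,q$. Write $\langle z,w\rangle=\sum_j z_j\overline{w_j}$. The normalized kernels $k_w(z)=e^{\langle z,w\rangle-|w|^2/2}$ satisfy
$$k_w(z)e^{-|z|^2/2}=e^{-|z-w|^2/2}\,e^{i\operatorname{Im}\langle z,w\rangle}.\tag{1}$$
In particular, $[k_w](w)=1$ and $\|k_w\|_p=1$.

**Lemma 1.** *Let $f\in F^p$ and let $V$ be a complex subspace.*

(i) *For every $a\in\mathbb C^n$, $\|f\|_{p,a+V}\le\|f\|_p$. In particular, $[f]\le\|f\|_p$ everywhere.*

(ii) *If points $x_j\in V^\perp$ have mutual distances at least $2$, then $\sum_j\|f\|_{p,x_j+V}^p\le C\|f\|_p^p$.*

*Proof.* Let $m=\dim V^\perp$, and let $B$ be either $V^\perp$ or its open unit ball. Put $\gamma(B)=(p/2\pi)^m\int_Be^{-p|h|^2/2}\,dh$.

For fixed $z$, the entire function $g(h)=f(z+h)e^{-\langle h,z\rangle-|z|^2/2}$ satisfies $[g](h)=[f](z+h)$. By subharmonicity, $|g(0)|^p$ is at most the mean of $|g(e^{i\theta}h)|^p$ over $\theta$. Integrating against the Gaussian on $B$ gives
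$$\gamma(B)\,[f](z)^p\le\Big(\frac p{2\pi}\Big)^m\int_B[f](z+h)^p\,dh.$$
Now integrate over $z\in a+V$:
$$\gamma(B)\,\|f\|_{p,a+V}^p\le\Big(\frac p{2\pi}\Big)^n\int_{a+V+B}[f]^p .$$
For $B=V^\perp$ we have $\gamma(B)=1$, which gives (i). For the unit ball, the sets $x_j+V+B$ are disjoint, and summing gives (ii). ∎

**Lemma 2.** *Let $e_1,\dots,e_s\in\mathbb C^n$ be orthonormal, and let*
$$\Lambda=\sqrt{2\pi}\,\sum_{j=1}^s(\mathbb Z+i\mathbb Z)e_j .$$
*Given $w\in\mathbb C^n$ and a finitely supported family of numbers $c_\lambda\ge0$, $\lambda\in\Lambda$, the function*
$$f(z)=k_w(z)\sum_{\lambda}c_\lambda k_\lambda(z-w)$$
*satisfies $[f](w+\mu)\ge c_\mu$ for every $\mu\in\Lambda$, and $\|f\|_p^p\le C\sum_\lambda c_\lambda^p$.*

*Proof.* By (1),
$$[f](w+z)=\Big|\sum_\lambda c_\lambda\, e^{-|z-\lambda|^2/2}\,e^{i\operatorname{Im}\langle z,\lambda\rangle}\Big|.$$
If $z=\mu\in\Lambda$, then $\operatorname{Im}\langle\mu,\lambda\rangle\in2\pi\mathbb Z$. Every term of the sum is then nonnegative, and the term $\lambda=\mu$ equals $c_\mu$. This proves the first claim.

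The sum $\sum_\lambda e^{-|z-\lambda|^2/4}$ is bounded by a constant $\Theta$ depending only on $s$. Indeed, it does not decrease when $z$ is projected onto the span of the $e_j$, and on that span it is continuous and $\Lambda$-periodic. Hence
$$[f](w+z)^p\le\Big(\Theta\max_\lambda c_\lambda e^{-|z-\lambda|^2/4}\Big)^p\le\Theta^p\sum_\lambda c_\lambda^p\,e^{-p|z-\lambda|^2/4}.$$
Integration gives $\|f\|_p^p\le2^n\Theta^p\sum_\lambda c_\lambda^p$. ∎

## 4. Proof of the theorem

### Step 1. The symbol is affine

Suppose that $W$ is bounded. Then $\psi=W1\in F^q$, and Lemma 1(i) gives
$$|\psi(z)|\,e^{(|\varphi(z)|^2-|z|^2)/2}=[Wk_{\varphi(z)}](z)\le\|W\|.$$
Fix $a$ with $\psi(a)\neq0$. For $v\in\mathbb C^n$, expand $\varphi(a+\zeta v)=\sum_{k\ge0}\alpha_k\zeta^k$, where $\zeta\in\mathbb C$ and $\alpha_k\in\mathbb C^n$. Take logarithms in the last inequality and average over the circle $z=a+Re^{i\theta}v$. Parseval's identity and the subharmonicity of $\log|\psi(a+\zeta v)|$ give
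$$\sum_{k\ge0}|\alpha_k|^2R^{2k}\le R^2|v|^2+|a|^2+2\log\frac{\|W\|}{|\psi(a)|}.$$
Letting $R\to\infty$ shows that $\alpha_k=0$ for $k\ge2$ and that $|\alpha_1|\le|v|$. Thus $\varphi(a+v)=\varphi(a)+\varphi'(a)v$ for all $v$, and $\|\varphi'(a)\|\le1$. This proves (a).

From now on, assume only that $\psi\in F^q$ and $\varphi(z)=Az+b$ with $\|A\|\le 1$.

If $A=0$, then $Wf=f(b)\psi$ has rank one. Moreover $|f(b)|\le e^{|b|^2/2}\|f\|_p$, with equality for $f=k_b$. This proves (b).

Let $A\ne0$. By Lemma 1(i), $\ell$ is finite and locally bounded. Since $\varphi$ is constant on each fibre $x+N$, we have the basic identity
$$\|Wf\|_{q,\,x+N}=\ell(x)\,[f](\varphi(x)),\qquad x\in E.\tag{2}$$
If $W$ is bounded, taking $f=k_{\varphi(x)}$ and using Lemma 1(i) gives
$$\sup_E\ell\le\|W\|.\tag{3}$$

### Step 2. Sufficiency, for all $p$ and $q$

Put $u=\max(p,q)$ and define $r$ by $1/q=1/r+1/u$. For $q<p$ this is the exponent in (d). For $p\le q$ we have $r=\infty$, and we read the $L^\infty$ norm as the supremum. In both cases the constant in the theorem is
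$$M=(q/2\pi)^{s/q}\big((2\pi/p)^sD^{-2}\big)^{1/u}.$$

Let $f\in F^p$. Change variables, and apply Lemma 1(i) first at points and then on $b+AE$:
$$\int_E[f](\varphi(x))^u\,dx\le D^{-2}\|f\|_p^{u-p}\int_{AE}[f](b+y)^p\,dy\le \Big(\frac{2\pi}p\Big)^sD^{-2}\|f\|_p^u .$$
By (2) and Hölder's inequality, every measurable $\Omega\subset E$ therefore satisfies
$$\Big(\frac q{2\pi}\Big)^s\int_\Omega\|Wf\|_{q,x+N}^q\,dx\le\big(M\|\ell\|_{L^r(\Omega)}\|f\|_p\big)^q.\tag{4}$$

Suppose that $\|\ell\|_{L^r(E)}<\infty$. For $\Omega=E$, the left side of (4) is $\|Wf\|_q^q$ by Fubini's theorem. So $W$ is bounded and
$$\|W\|\le M\|\ell\|_{L^r(E)}.$$

Next put $\tau=\lim_{R\to\infty}\|\ell\|_{L^r(\{|x|>R\})}$. Thus $\tau=0$ if $q<p$, and $\tau=\limsup_{|x|\to\infty}\ell(x)$ if $p\le q$. If $(g_j)$ is bounded in $F^p$ and tends to $0$ locally uniformly, then
$$\limsup_j\|Wg_j\|_q\le M\tau\,\limsup_j\|g_j\|_p.\tag{5}$$
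Indeed, by (2), $\|Wg_j\|_{q,x+N}\to0$ uniformly on $|x|\le R$. Apply (4) on $|x|>R$, and then let $R\to\infty$.

By Lemma 1(i) and Montel's theorem, every bounded sequence in $F^p$ has a subsequence $f_j$ that converges locally uniformly. Its limit $f$ lies in $F^p$ by Fatou's lemma. Applying (5) to $f_j-f$ shows that $W$ is compact whenever $\tau=0$.

### Step 3. Necessity when $q<p$

Suppose that $W$ is bounded. Form the lattice $\Lambda$ of Lemma 2 from an orthonormal basis of $AE$, and write $A^{-1}$ for the inverse of $A:E\to AE$.

Fix $x\in E$ and put $x_\lambda=x+A^{-1}\lambda$, so that $\varphi(x_\lambda)=\varphi(x)+\lambda$. Since $\|A\|\le1$, the points $x_\lambda$ have mutual distances at least $\sqrt{2\pi}>2$.

Take $f$ from Lemma 2 with $w=\varphi(x)$. By (2) and Lemma 1(ii),
$$\Big(\sum_\lambda\ell(x_\lambda)^qc_\lambda^q\Big)^{1/q}\le\Big(\sum_\lambda\|Wf\|_{q,x_\lambda+N}^q\Big)^{1/q}\le C\|Wf\|_q\le C'\|W\|\Big(\sum_\lambda c_\lambda^p\Big)^{1/p}.$$
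Choose $c_\lambda=\ell(x_\lambda)^{r/p}$ on a finite subset of $\Lambda$, and $c_\lambda=0$ elsewhere. Since $q(1+r/p)=r$, the first and last sums both equal the sum of $\ell(x_\lambda)^r$ over that subset. As $1/q-1/p=1/r$ and the subset is arbitrary,
$$\sum_{\lambda\in\Lambda}\ell(x+A^{-1}\lambda)^r\le(C'\|W\|)^r .$$
Integrate in $x$ over a fundamental cell of the lattice $A^{-1}\Lambda$ in $E$. The cell has volume $(2\pi)^sD^{-2}$, so
$$\int_E\ell^r\le(2\pi)^sD^{-2}(C'\|W\|)^r .$$
Together with Step 2, this proves (d).

### Step 4. The essential norm when $p\le q$

By (3) and Step 2, the boundedness criterion and the norm bounds in (c) hold, and $\ell\to0$ implies compactness. Let $W$ be bounded. It remains to prove
$$\tau\le\|W\|_e\le2^{\max(1,1/p)}M\tau,$$
since the first inequality also shows that compactness forces $\ell\to0$.

*Lower bound.* Let $K:F^p\to F^q$ be compact. Choose $x_j\in E$ with $|x_{j+1}|\ge|x_j|+2$ and $\ell(x_j)\to\tau$, and put $f_j=k_{\varphi(x_j)}$. After passing to a subsequence, $Kf_j\to h$ in $F^q$. Write
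$$Wf_j=(W-K)f_j+(Kf_j-h)+h$$
and restrict to $x_j+N$. With $\kappa=\min(1,q)$, identity (2) and Lemma 1(i) give
$$\ell(x_j)^\kappa\le\|W-K\|^\kappa+\|Kf_j-h\|_q^\kappa+\|h\|_{q,x_j+N}^\kappa .$$
The last term tends to $0$ by Lemma 1(ii). Hence $\tau\le\|W-K\|$, and so $\tau\le\|W\|_e$.

*Upper bound.* For $0<t<1$, let $T_tf(z)=f(tz)$. Apply Step 2 to $T_t:F^p\to F^p$, for which $D=t^n$ and $\ell(x)=e^{-(1-t^2)|x|^2/2}$. It shows that $T_t$ is compact and $\|T_t\|\le t^{-2n/p}$. In particular, $\|W-WT_t\|\ge\|W\|_e$.

Let $t_j\uparrow1$, and choose $f_j$ with $\|f_j\|_p\le1$ such that $g_j=f_j-T_{t_j}f_j$ satisfies
$$\|Wg_j\|_q\ge\|W\|_e-1/j .$$
By Lemma 1(i), the $f_j$ are locally uniformly bounded, hence equicontinuous on compact sets. Therefore $g_j\to0$ locally uniformly. The triangle inequality gives $\limsup_j\|g_j\|_p\le2^{\max(1,1/p)}$. Now (5) yields $\|W\|_e\le2^{\max(1,1/p)}M\tau$. This proves (c) and completes the proof. ∎
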